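\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tv}{\mathrm{Tot\,Var}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{Vanishing viscosity for a triangular system with two boundaries:\\
a proof without center manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Spinolo's theorems on the $2\times2$ triangular system
$U_t+A(U)U_x=\ee U_{xx}$ on an interval, with non characteristic Dirichlet
boundaries and data of small total variation: global existence, uniform $BV$
bounds, $L^1$ stability, and convergence as $\ee\to0^+$ to a Lipschitz semigroup.
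One linear ordinary differential equation replaces the decomposition along
travelling waves and boundary layers. An estimate on $\partial_\ee U$ replaces the
theory of Riemann solvers and viscosity solutions. The proof covers every $\ee>0$
and requires no smoothness of the data. For fixed $\ee$, the dependence on the
boundary data stated in the original preprint needs a correction term, which
vanishes with $\ee$; an example shows that this term cannot be dropped.
\end{abstract}

\section{Introduction}

Our subject is the behaviour as $\ee\to0^+$ of the solution of
\begin{equation}\label{problem}
\left\{
\begin{array}{l}
U^\ee_t+A(U^\ee)U^\ee_x=\ee U^\ee_{xx},\qquad x\in\,]0,l[,\quad t>0,\\[3pt]
U^\ee(0,x)=\bar U(x),\qquad U^\ee(t,0)=b_0(t),\qquad U^\ee(t,l)=b_l(t),
\end{array}\right.
\end{equation}
when the data have small total variation. The system need not be conservative.

On the whole line the problem was solved by Bianchini and Bressan, first for
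special and triangular systems \cite{BB:case,BB:center} and then in general
\cite{BB}. They decompose $U_x$ along travelling waves selected by a center
manifold, control the source terms by interaction, area, length and energy
functionals, and identify the limit through its Riemann solver. Ancona and
Bianchini \cite{AB} treated a half line. Spinolo \cite{Sp} treated
\eqref{problem} for triangular $A$, adding double boundary profiles to the
decomposition. Later work concerns boundary Riemann solvers and front tracking for
physical viscosities \cite{BS,AMS}, and nonlinear viscosities on the line
\cite{HJ}. To our knowledge, the existing proofs of the $BV$ bound for general
triangular systems all rest on the travelling wave decomposition. Here we prove the
results of \cite{Sp} without it, quoting only classical parabolic theory.

As in \cite{Sp}, we write $U=(u,v)$ and assume that $A$ is smooth on a compact
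neighborhood $K$ of a state $U^*$, where
\begin{equation}\label{hyp}
A(U)=\begin{pmatrix}\lambda(u)&0\\ g(u,v)&\mu(u,v)\end{pmatrix},
\qquad \lambda<-c<0<c<\mu .
\end{equation}
A datum $D=(\bar U,b)$, $b=(b_0,b_l)$, has \emph{size} $\delta$ if each of
$\bar U,b_0,b_l$ has total variation at most $\delta$ and stays within distance
$\delta$ of $U^*$. No compatibility at the corners is required. A \emph{solution}
of \eqref{problem} is a $K$-valued function in $C([0,\infty[;L^1(0,l))$ which is
smooth and satisfies the equation in the interior, equals $\bar U$ at $t=0$, and
tends to $b_0$, $b_l$ in $L^1_{loc}([0,\infty[)$ as $x\to0$, $x\to l$.

\begin{teo}\label{T1}
There are $\delta_0>0$ and $C_0\ge1$, depending only on $A$, $K$, $U^*$, with the
following property. For all $l,\ee>0$ and every datum $D$ of size
$\delta\le\delta_0$, problem \eqref{problem} has a unique solution
$U^\ee=U^\ee[D]$, defined for all $t\geq 0$, and
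\begin{equation}\label{main:bv}
\tv\,U^\ee(t)+\|U^\ee(t)-U^*\|_{L^\infty}\le C_0\delta .
\end{equation}
If $V^\ee$ is the solution with another datum $(\bar V,\tilde b)$ of size
$\delta_0$, then
\begin{equation}\label{main:stab}
\|U^\ee(t)-V^\ee(t)\|_{L^1}\le C_0\|\bar U-\bar V\|_{L^1}
+C_0\int_0^t\Big(1+\sqrt{\frac{\ee}{t-\tau}}\,\Big)|b-\tilde b|(\tau)\,d\tau .
\end{equation}
Moreover,
\begin{align}
\|U^\ee(t)-U^\ee(s)\|_{L^1}&\le C_0\delta\big(|t-s|+\sqrt{\ee|t-s|}\,\big),
\label{main:time}\\
\|U^\ee(t)-U^\ee(s)\|_{L^1}&\le C_0(\delta+\ee\,\mathrm{Lip}\,b)|t-s|
+C_0\delta\sqrt\ee\,|\sqrt t-\sqrt s\,|\qquad\text{if $b$ is Lipschitz.}
\label{main:time2}
\end{align}
\end{teo}

\begin{teo}\label{T2}
For every $D$ of size $\delta\le\delta_0$, the whole family $U^\ee[D](t)$ converges
in $L^1(0,l)$ as $\ee\to0^+$, locally uniformly in $t\geq0$. The limit $U^0[D]$
satisfies \eqref{main:bv} and, if $\tilde D=(\bar V,\tilde b)$ also has size
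$\delta$,
\begin{equation}\label{main:lip}
\|U^0[D](t)-U^0[\tilde D](s)\|_{L^1}\le
C_0\Big(\|\bar U-\bar V\|_{L^1}+\|b-\tilde b\|_{L^1(0,t)}+\delta|t-s|\Big).
\end{equation}
The maps $S_tD=\big(U^0[D](t),\,b(t+\cdot)\big)$ form a semigroup on an invariant
domain containing all data of size $\delta_0/C_0$.
\end{teo}

We also recover the description of the boundary conditions satisfied by the limit
(Proposition \ref{P:layer}).

\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{Sp} (we refer to the arXiv version), without
the assumption that higher derivatives of the data are bounded in $L^1$ by a
constant $M$. Under that assumption $\mathrm{Lip}\,b=O(M)$. The proof in \cite{Sp}
takes $\ee$ so small that $\ee M<\delta$, and then \eqref{main:time2} gives the time
estimate stated there. The bound on the total variation of the limit is a multiple
of $\delta$, as it is in the proof in \cite{Sp}.

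There is one real difference: in \cite{Sp}, inequality \eqref{main:stab} is stated
without the square root, and \emph{in that form it is false}. Take $\ee=l=1$,
$A=\mathrm{diag}(-1,1)$, $\bar U=b_l=U^*=0$ and
$b_0(t)=\big(\alpha\beta((t-1)/\tau),0\big)$, where $\beta\geq0$ is a nonzero smooth
function supported in $]0,1[$. As $\tau\to0$, the function
$\alpha^{-1}u(1+\tau t,\sqrt\tau x)$ tends to the solution of the heat equation on
the half line with boundary value $\beta$, which is positive at $t=1$. Hence
$\|U(1+\tau)\|_{L^1}\ge c_0\alpha\sqrt\tau$ for small $\tau$, whereas
$\|b\|_{L^1}=O(\alpha\tau)$. For $\alpha=\alpha(\tau)$ small all the hypotheses of
\cite{Sp} hold, and comparison with the zero solution rules out any Lipschitz
constant. With $\alpha$ fixed, the same example shows that the square root in
\eqref{main:time} is needed. Up to a change of $C_0$, the correction in
\eqref{main:stab} is $O(\ee)\|b-\tilde b\|_{L^\infty}$, so it does not affect
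Theorem \ref{T2}.
\end{rem}

We now outline the proof. The function $U(t,x)=U^\ee(\ee t,\ee x)$ solves
\begin{equation}\label{rescaled}
U_t+A(U)U_x=U_{xx},\qquad 0<x<L:=l/\ee,
\end{equation}
with a datum of the same size. Every first order perturbation $Z=(h,k)$ of $U$, in
particular $U_x$ and $U_t$, satisfies $\cL Z=0$, where
\begin{equation}\label{lin}
\cL Z:=Z_t+(AZ)_x-Z_{xx}-\big(0,\ \kappa(v_xh-u_xk)\big),\qquad \kappa:=g_v-\mu_u .
\end{equation}
Section \ref{S2} uses the heat kernel to reduce this equation to the case of zero
data. In Section \ref{S3} we write $Z=h\,(1,m)+q\,(0,1)$, where at each time $m$
solves
\[
m_x=(\mu-\lambda)m+g .
\]
This removes the linear coupling between $h$ and $q$ exactly. In Section \ref{S4} we
bound the remaining source by a single two-point inequality, used with three
weights. The resulting linear estimate gives both the $BV$ bound and, in Section
\ref{S5}, stability. In Section \ref{S6} we prove by duality that
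$\|\partial_\ee U^\ee\|_{L^1}=O(\ee^{-4/5})$ for smooth compatible data, so that
$U^\ee$ is a Cauchy family.

Several ingredients are borrowed. The equation for $m$ is the triangular case of the
classical Riccati reduction of a linear ODE with an exponential dichotomy
\cite{Co}; related conjugations are used for boundary layers in \cite{MZ}. Parts (a)
and (b) of Lemma \ref{L:int} are versions of the interaction potential and of the
area functional of \cite{BB:case,BB}. The use of the flux of a perturbation and the
homotopy argument also come from \cite{BB}, and integrability along vertical lines
is used in \cite{Sp}. Estimating $\partial_\ee U^\ee$ through an adjoint equation
follows the method of Evans \cite{Ev} and Tran \cite{Tr} for Hamilton--Jacobi
equations. What we believe to be new is the use of $m$ in place of travelling waves,
together with Lemma \ref{L:int}(c), and the argument of Section \ref{S6.1}. For
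genuinely nonlinear conservation laws on the line, a better convergence rate than
ours was obtained by other means in \cite{BY}.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the norm of $L^1(0,L)$ and
$|f|_\partial(t)=|f(t,0)|+|f(t,L)|$. The signs $\iint$ and $\iiint$ denote integrals
over $[0,T]\times[0,L]$ and $[0,T]\times[0,L]^2$. Except in Section \ref{S6.1},
constants $C$ depend only on $A$, $K$, $U^*$, and never on $L$, $T$ or $\delta$. We
always take $\delta$ small.

\section{Parabolic estimates}\label{S2}

Truncating $u$ and $v$ separately, we modify $A$ away from $U^*$ so that it is
defined on $\mathbb R^2$, satisfies \eqref{hyp}, and is bounded with all its
derivatives. By \eqref{main:bv}, the solutions we construct will not see the
modification. A datum is \emph{regular} if it is smooth and, near each corner, the
initial and boundary values equal one and the same constant. We use two classical
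facts \cite{LSU}.
\begin{itemize}
\item[(P1)] For smooth Dirichlet data, compatible to all orders, \eqref{rescaled}
has a unique global solution which is smooth up to the boundary, and this solution
depends smoothly on parameters. (The nonlinearity grows only linearly in $U_x$.) The
same holds for linear systems with principal part $\partial_t-\partial_x^2$ and
smooth coefficients.
\item[(P2)] If $|U_t-U_{xx}|\le C|U_x|$ on $]t-R^2,t]\times\,]x-R,x+R[$ with
$R\le1$, then $|U_x(t,x)|\le C'R^{-1}\sup|U-U^*|$, where $C'$ depends only on $C$.
\end{itemize}
Until Section \ref{S5.3}, $U$ solves \eqref{rescaled} with a regular datum of size
$\delta$. In particular $\int_0^\infty|U_t|_\partial\le2\delta$. We work on an
interval $[0,T]$, $T\geq1$, on which
\begin{equation}\label{boot}
\|U_x(t)\|\le1 .
\end{equation}
Theorem \ref{T:BV} will show that $T$ is arbitrary. By (P2),
\begin{equation}\label{grad}
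\rho\,|U_x|\le C\varpi,\qquad\text{where}\quad
\rho(x):=\min\{1,x,L-x\},\quad \varpi(t,x):=1+\rho(x)/\sqrt t .
\end{equation}

\subsection{The convolution kernels}

The Dirichlet and Neumann heat kernels of $[0,L]$ are
$G(t,x,y)=\sum_{n\in\mathbb Z}[\Gamma(t,x-y+2nL)\mp\Gamma(t,x+y+2nL)]$, where
$\Gamma$ is the Gaussian kernel. Since $|x-y|\le|x\pm y+2nL|$, both satisfy,
uniformly in $L$,
\begin{equation}\label{ker}
\int|G|\,dx\le1,\qquad \int(|G_x|+|G_y|)\,dx\le\frac C{\sqrt t},\qquad
\int|x-y|\,|G_y|\,dx\le C .
\end{equation}
For the Dirichlet kernel $G=G(t-\tau,x,y)\geq0$ and $0<\tau<t\le\tau+5$ we deduce
\begin{equation}\label{ker2}
\int\varpi(t,x)|G_y|\,dx\le\frac{C\varpi(\tau,y)}{\sqrt{t-\tau}},\qquad
\int\varpi(t,x)\,G\,dx\le\frac{C\rho(y)}{\sqrt{t-\tau}} .
\end{equation}
For the first bound use $\rho(x)\le\rho(y)+|x-y|$. For the second, note that
$\int G\,dx\le C\rho(y)/\sqrt{t-\tau}$ because $G$ vanishes at $y=0,L$, and that
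$\int\rho(x)G\,dx\le\rho(y)$ because $\rho$ is concave.

Set $I_sf(t)=\int_s^t(t-\tau)^{-1/2}f(\tau)\,d\tau$. The kernel of $I_s^n$ is a
constant times $(t-\tau)^{n/2-1}$, and these constants decay faster than any
geometric sequence. Iteration gives the usual singular Gronwall lemma: for
$z,f\ge0$ on $[s,s+5]$, with $I_sz$ bounded,
\begin{equation}\label{gron}
z\le f+CI_sz\quad\Longrightarrow\quad I_sz\le C'I_sf .
\end{equation}

\subsection{Estimates on short time intervals}

In the next two lemmas $0\le s<t\le\min\{T,s+5\}$.

\begin{lem}\label{L:duh}
Let $Z$ be smooth, and suppose that $R:=Z_t+(AZ)_x-Z_{xx}$ satisfies
$\rho|R|\le C\varpi|Z|$. Let $H$ solve the heat equation with zero boundary values
and $H(s)=Z(s)$. Then
\[
\|Z(t)\|\le\|H(t)\|+CI_s\big(\|\varpi H\|+|Z|_\partial\big)(t).
\]
\end{lem}
\begin{proof}
With the Dirichlet kernel $G=G(t-\tau,x,y)$,
\begin{equation}\label{duh}
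(Z-H)(t,x)=\int_s^t\!\!\int_0^L(G_yAZ+GR)\,dy\,d\tau
-\int_s^t\big[G_yZ\big]_{y=0}^{y=L}\,d\tau .
\end{equation}
Put $z=\|\varpi Z\|+|Z|_\partial$. By \eqref{ker2}, $\|\varpi(Z-H)\|\le CI_sz$.
Hence $z\le\|\varpi H\|+|Z|_\partial+CI_sz$, and \eqref{gron} bounds $I_sz$ as
required.
\end{proof}

\begin{lem}\label{L:short}
\begin{itemize}
\item[\rm(a)] $\|U_x(t)\|\le C(\|U_x(s)\|+\delta)$. This does not require
\eqref{boot}.
\item[\rm(b)] If $h_t+(\lambda h)_x=h_{xx}$ and $|h|_\partial=0$ on $[s,t]$, then
$\|h_x(t)\|\le C(t-s)^{-1/2}\|h(s)\|$.
\item[\rm(c)] If $\cL Z=0$, then $\|Z(t)\|\le C\|Z(s)\|+CI_s|Z|_\partial(t)$.
\item[\rm(d)] For $t\le1$,
$\|U_t(t)\|\le C\delta t^{-1/2}+CI_0|U_t|_\partial(t)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The function $f=U_x$ solves $f_t=(f_x-Af)_x$, and its flux $f_x-Af$ equals $U_t$.
Duhamel's formula with the Neumann kernel gives
$\|f\|\le\|f(s)\|+2\delta+CI_s\|f\|$. Apply \eqref{gron}.

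(b) By \eqref{boot} and $\|h\|_{L^\infty}\le\|h_x\|$ we have
$\|(\lambda h)_x\|\le C\|h_x\|$. The Dirichlet kernel gives
$\|h_x(t)\|\le C(t-s)^{-1/2}\|h(s)\|+CI_s\|h_x\|(t)$. Apply \eqref{gron}, noting that
$I_s[(\cdot-s)^{-1/2}]=\pi$.

(c) Lemma \ref{L:duh} applies by \eqref{grad}. Here $\|H(\tau)\|\le\|Z(s)\|$ and
$\varpi(\tau,\cdot)\le1+(\tau-s)^{-1/2}$.

(d) Apply Lemma \ref{L:duh} to $Z=U_t=U_{xx}-AU_x$ with $s=t/2$. By (a) and an
integration by parts, $\|H(\tau)\|\le C\delta(\tau-s)^{-1/2}$. Moreover
$\varpi\le Ct^{-1/2}$ on $[s,t]$.
\end{proof}

\subsection{Reduction to zero data}

A smooth function $X:[0,T]\times[0,L]\to\mathbb R^2$ is \emph{admissible} if
$X(0)=0$ and both $X$ and $\cL X$ vanish at $x=0,L$. We then set
\[
[X]:=\iint\big(|\cL X|+|\partial_x(\cL X)_1|\big).
\]

\begin{lem}\label{L:split}
Every smooth solution of $\cL Z=0$ on $[s,T]$ can be written as $Z=X+Y$, where $X$,
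extended by zero to $t<s$, is admissible and
\[
[X]+\int_s^T\|Y\|\,dt\le C\|Z(s)\|+C\int_s^T|Z|_\partial\,dt,\qquad
\|Y(t)\|\le C\|Z(s)\|+CI_s|Z|_\partial(t).
\]
\end{lem}
\begin{proof}
Let $t_n=s+n$, and let $(\zeta_n)_{n\ge0}$ be a smooth partition of unity on
$[s,\infty[$ with $\zeta_n$ supported in $]t_{n-1},t_{n+1}[$. Write $Z=\sum Z_n$,
where $\cL Z_n=0$, the boundary values of $Z_n$ are those of $\zeta_nZ$,
$Z_0(s)=Z(s)$, and $Z_n=0$ for $t\le t_{n-1}$ if $n\ge1$. Put
$M_n=\|Z_n(s)\|+\int\zeta_n|Z|_\partial\,dt$. By Lemma \ref{L:short}(c),
\[
\|Z_n(t)\|\le C\|Z_n(s)\|+CI_s(\zeta_n|Z|_\partial)(t)\qquad(t\le t_{n+4}).
\]
The right side has integral at most $CM_n$ over $[s,t_{n+4}]$, and is at most $CM_n$
on $[t_{n+2},t_{n+4}]$. By Lemma \ref{L:short}(b), also
$\|\partial_x(Z_n)_1\|\le CM_n$ on $[t_{n+3},t_{n+4}]$. Take a smooth cutoff
$\vartheta$, equal to $1$ on $]-\infty,3]$ and to $0$ on $[4,\infty[$, and set
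$Y=\sum\vartheta(t-t_n)Z_n$. Then $X=Z-Y$ is admissible,
$\cL X=-\sum\vartheta'(t-t_n)Z_n$, and the estimates follow by summation.
\end{proof}

By Lemma \ref{L:short}(d), $\int_0^1\|U_t\|\,dt\le C\delta$, so
$\|U_t(s)\|\le C\delta$ for some $s\in[0,1[$. Splitting $U_t$ from that time on, and
setting $Y^*=U_t$ before it, we obtain an admissible $X^*$ with
\begin{equation}\label{Ut}
U_t=X^*+Y^*,\qquad [X^*]+\iint|Y^*|\le C\delta,\qquad
\|Y^*(t)\|\le C\delta(1+t^{-1/2})+CI_0|U_t|_\partial(t).
\end{equation}

\section{Gradient decomposition}\label{S3}

\subsection{The components and their equations}

For each $t$, define $m(t,\cdot)$ by
\begin{equation}\label{m}
m_x=(\mu-\lambda)m+g,\qquad m(t,L)=-\frac{g}{\mu-\lambda}\big(U(t,L)\big).
\end{equation}
The equation is solved from right to left, and its propagator satisfies
\[
E(x,y):=\exp\Big(-\int_x^y(\mu-\lambda)\Big)\le e^{-2c(y-x)}\qquad(x\le y).
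\]
Hence $|m|+|m_x|\le C$. Note that $m_x(t,L)=0$. Given a smooth $Z=(h,k)$, put
\[
p=v_x-mu_x,\qquad r=v_t-mu_t,\qquad q=k-mh,\qquad j=h_x-\lambda h,
\]
\[
W(t,x,y)=h(t,x)\,u_t(t,y)-j(t,x)\,u_x(t,y).
\]
We usually omit the variable $t$. Equation \eqref{m} is chosen so that
\begin{equation}\label{flux}
k_x-gh-\mu k=(q_x-\mu q)+mj .
\end{equation}
For $Z=U_x$, this identity and \eqref{rescaled} give
\begin{equation}\label{ode}
u_{xx}-\lambda u_x=u_t,\qquad p_x-\mu p=r .
\end{equation}
In particular, for every $Z$,
\begin{equation}\label{diag}
W(x,x)=hu_{xx}-h_xu_x .
\end{equation}
Write $\cL_af=f_t+(af)_x-f_{xx}$ and $\cL Z=(\sigma_1,\sigma_2)$. Then
\begin{align}
\cL_\lambda h&=\sigma_1,\label{eqh}\\
\cL_\lambda j&=\sigma_{1x}-\lambda\sigma_1-\lambda'(u)W(x,x),\label{eqj}\\
\cL_\mu q&=\sigma_2-m\sigma_1+\kappa(ph-u_xq)+(m_xj-m_th).\label{eqq}
\end{align}
Indeed, \eqref{eqh} is the first component of \eqref{lin} and reads
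$h_t=j_x+\sigma_1$. Inserting it in $j_t=h_{tx}-\lambda h_t-\lambda'u_th$ gives
\eqref{eqj}. For \eqref{eqq}, insert $k=q+mh$ and \eqref{flux} in the second
component of \eqref{lin}, and use $v_xh-u_xk=ph-u_xq$.

\subsection{The source term}

Let $L_0=\min\{1,L\}$ and $\cK f(x)=\int_0^Le^{-c|x-y|}|f(y)|\,dy$, and set
\[
\Pi_1=\|u_x\|\,\frac{e^{-cx}}{L_0}+\cK u_t,\qquad
\Pi_2=\|p\|\,\frac{e^{-c(L-x)}}{L_0}+\cK r .
\]
The two exponentials account for the boundary layers; both have $L^1$ norm at most
$CL_0$. Solve the first equation in \eqref{ode} for $u_x$, starting from a point
$x_0$, and average over $x_0\in[0,L_0]$. Do the same for $p$, with
$x_0\in[L-L_0,L]$. Since $\lambda<-c$ and $\mu>c$, we obtain
\begin{equation}\label{maj}
|u_x|\le C\Pi_1,\qquad |p|\le C\Pi_2 .
\end{equation}

\begin{pro}\label{P:source}
At every point $(t,x)$,
\[
|m_xj-m_th|\le C\Big(|U_t|_\partial\,|h|+(|h|+|j|)\,\Pi_2
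+\int_0^Le^{-c|x-y|}|W(x,y)|\,dy\Big).
\]
\end{pro}
\begin{proof}
The functions $\beta=m\mu_v+g_v$ and $\alpha=m(\mu_u-\lambda')+g_u+m\beta$ are
bounded. Differentiating \eqref{m} in $x$ and in $t$, and solving, we find
\begin{equation}\label{dm}
\begin{split}
m_x(x)&=-\int_x^LE(x,y)\,(\alpha u_x+\beta p)(y)\,dy,\\
m_t(x)&=-\int_x^LE(x,y)\,(\alpha u_t+\beta r)(y)\,dy+E(x,L)\,m_t(L).
\end{split}
\end{equation}
The coefficients in the two integrals are the same. Therefore
\[
(m_xj-m_th)(x)=\int_x^LE(x,y)\Big(\alpha(y)W(x,y)
+\beta(y)\big(h(x)r(y)-j(x)p(y)\big)\Big)dy-E(x,L)m_t(L)h(x).
\]
To conclude, use $|m_t(L)|\le C|U_t|_\partial$, $\cK r\le\Pi_2$, and
$|p(y)|\le C\Pi_2(y)\le Ce^{c|x-y|}\Pi_2(x)$.
\end{proof}

\section{BV estimates}\label{S4}

\begin{teo}\label{T:BV}
For a regular datum of sufficiently small size $\delta$, the solution of
\eqref{rescaled} satisfies $\|U_x(t)\|\le C\delta$ for all $t\ge0$.
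\end{teo}

\subsection{Elementary estimates}

For a smooth scalar function $f$ and $a\in\{\lambda,\mu\}$, define
\[
N_a(f)=\|f(0)\|+\iint|\cL_af|+\int_0^T|f_x-af|_\partial\,dt,\qquad
N_a^*(f)=N_a(f)+\int_0^T|f|_\partial\,dt .
\]
Let $\Psi\ge0$ be Lipschitz. Multiplying $\cL_af$ by $\Psi f/\sqrt{f^2+\eta^2}$,
integrating by parts and letting $\eta\to0$, we get Kato's inequality
\begin{equation}\label{kato}
\frac d{dt}\int\Psi|f|\le\int\Psi|\cL_af|+|\Psi(f_x-af)|_\partial
+\int\Big(\Psi_t|f|-\Psi_x\big(|f|_x-a|f|\big)\Big).
\end{equation}

\begin{lem}\label{L:el}
\begin{itemize}
\item[\rm(a)] $\|f(t)\|\le N_a(f)$ for $t\le T$.
\item[\rm(b)] If $|f|_\partial=0$, then $N_a^*(f)\le2\|f(0)\|+2\iint|\cL_af|$.
\item[\rm(c)] $\int_0^T|f(t,x)|\,dt\le CN_a^*(f)$ for every $x\in[0,L]$.
\end{itemize}
\end{lem}
\begin{proof}
For (a) take $\Psi=1$. For (b) take $\Psi=\min\{1,\rho/\eta\}$: as $\eta\to0$, the
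last integral in \eqref{kato} tends to $-|f_x|_\partial$. For (c), let $a=\mu$ and
$J(x)=\int_0^T|f|\,dt$. Nonincreasing functions $\Psi(x)$ approximating the
indicator of $[0,x_0]$ give $J'-cJ\ge-N_\mu(f)$ at almost every $x_0$. Hence
$J\le J(L)+N_\mu(f)/c$. The case $a=\lambda$ is symmetric.
\end{proof}

Since $\cL_\lambda u_x=0$ and the flux of $u_x$ is $u_t$,
\begin{equation}\label{ux}
\|u_x(t)\|\le N_\lambda(u_x)\le3\delta .
\end{equation}
In particular $|\lambda(u(t,x))-\lambda(u(t,y))|\le c$ for all $t,x,y$.

\subsection{Interaction functionals}

\begin{lem}\label{L:int}
For smooth scalar functions the following estimates hold.
\begin{itemize}
\item[\rm(a)] $\displaystyle\iiint e^{-c|x-y|/2}|f(x)\tilde f(y)|
\le CN^*_\lambda(f)N^*_\mu(\tilde f)$.
\item[\rm(b)] $\displaystyle\iint|f\tilde f_x-f_x\tilde f|
\le CN_\lambda(f)N_\lambda(\tilde f)$.
\item[\rm(c)] If $F(x,y)=f_1(x)\tilde f_1(y)+f_2(x)\tilde f_2(y)$, then
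\[
\iiint e^{-c|x-y|}|F|\le C\iint|F(x,x)|+C\sum_iN_\lambda(f_i)N_\lambda(\tilde f_i).
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $F=\sum_if_i(x)\tilde f_i(y)$ and $a,\tilde a\in\{\lambda,\mu\}$. On the square
$Q=[0,L]^2$,
\[
F_t+(a(x)F)_x+(\tilde a(y)F)_y-\Delta F
=\sum_i\Big((\cL_af_i)(x)\,\tilde f_i(y)+f_i(x)\,(\cL_{\tilde a}\tilde f_i)(y)\Big).
\]
The flux through the sides $x=0,L$ is $\sum_i(f_{ix}-af_i)(x)\tilde f_i(y)$, and
similarly for $y=0,L$. By Lemma \ref{L:el}(a), the $L^1$ norms of the initial value,
of the source and of the boundary flux add up to at most
$\mathcal N:=2\sum_iN_a(f_i)N_{\tilde a}(\tilde f_i)$.

Let $P\ge0$ be bounded, Lipschitz and piecewise $C^2$. We apply the argument for
\eqref{kato} on $Q$, with $\Psi=P(y-x)$, and integrate $\nabla\Psi\cdot\nabla|F|$ by
parts. This gives
\begin{equation}\label{two}
-\iiint|F|\Big(2P''(y-x)+\big(\tilde a(y)-a(x)\big)P'(y-x)\Big)
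+\int_0^T\!\!\int_{\partial Q}|F|\,\partial_n\Psi\le\mathcal N\sup P,
\end{equation}
where $P''$ is understood as a measure and $n$ is the outer normal. Moving outwards
across $\partial Q$ increases $|x-y|$. So if $P(\xi)$ is a nondecreasing function of
$|\xi|$, the boundary term is nonnegative and can be dropped.

(a) Take $F=f(x)\tilde f(y)$, $a=\lambda$, $\tilde a=\mu$ and
$P(\xi)=\int_\xi^\infty e^{-c|z|/2}dz$. Since $\mu(y)-\lambda(x)\ge2c$, the
coefficient of $|F|$ in the first term of \eqref{two}, sign included, is at least
$ce^{-c|x-y|/2}$. The absolute value of the boundary term is at most
$\int_0^T(|f|_\partial\|\tilde f\|+|\tilde f|_\partial\|f\|)\,dt
\le2N^*_\lambda(f)N^*_\mu(\tilde f)$.

(b) Take $F=f(x)\tilde f(y)-\tilde f(x)f(y)$, $a=\tilde a=\lambda$ and
$P(\xi)=\min\{1,|\xi|/\eta\}$. As $F$ is smooth and vanishes on the diagonal, the
term containing $P'$ tends to $0$ with $\eta$. The term containing $P''$ equals
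$\frac4\eta\int_0^T\int_0^{L-\eta}|F(x,x+\eta)|\,dx\,dt$, which tends to
$4\iint|f\tilde f_x-f_x\tilde f|$.

(c) Take $a=\tilde a=\lambda$ and $P(\xi)=1-e^{-c|\xi|}$. Then $P''$ is the sum of
$-c^2e^{-c|\xi|}$ and of a point mass $2c$ at the origin, while
$|(\lambda(y)-\lambda(x))P'|\le c^2e^{-c|\xi|}$. Thus \eqref{two} gives
$c^2\iiint e^{-c|x-y|}|F|\le4c\iint|F(x,x)|+\mathcal N$.
\end{proof}

Write the function $X^*$ of \eqref{Ut} as $w_1(1,m)+w_2(0,1)$. Then
\begin{equation}\label{w}
|u_t-w_1|+|r-w_2|\le C|Y^*|,\qquad N_\lambda^*(w_1)\le2[X^*]\le C\delta,
\end{equation}
by Lemma \ref{L:el}(b). The number $\Lambda:=N^*_\mu(w_2)$ is finite, but we have
not bounded it yet. For every smooth $f$,
\begin{equation}\label{trans}
\iint|f|\,\Pi_1\le C\delta N^*_\mu(f),\qquad
\iint|f|\,\Pi_2\le C(1+\Lambda)N^*_\lambda(f).
\end{equation}
Indeed, $\Pi_1\le3\delta e^{-cx}/L_0+\cK w_1+C\|Y^*\|$. The three terms are handled
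by Lemma \ref{L:el}(c), Lemma \ref{L:int}(a) and Lemma \ref{L:el}(a), respectively.
The same argument applies to $\Pi_2$, where $\|p\|\le C$ by \eqref{boot}.

\subsection{The linear estimate}

\begin{pro}\label{P:lin}
If $X=(h,k)$ is admissible and $q=k-mh$, then
$N^*_\lambda(h)+N^*_\mu(q)\le C[X]$. In particular $\|X(t)\|\le C[X]$ for $t\le T$,
and $\Lambda\le C\delta$.
\end{pro}
\begin{proof}
By \eqref{eqh} and Lemma \ref{L:el}(b), $N_\lambda^*(h)\le2[X]$. Hence
\eqref{diag}, \eqref{ux} and Lemma \ref{L:int}(b) give
\[
\iint|W(x,x)|\le C\delta[X].
\]
This bounds the source in \eqref{eqj}. We also have $j(0)=0$ and
$\int_0^T|j|_\partial\le N_\lambda(h)$, and $j_x=h_t-\sigma_1$ vanishes at $x=0,L$.
Therefore
\[
N^*_\lambda(j)\le C[X],\qquad
\|h(t)\|_{L^\infty}\le\|h_x(t)\|\le\|j(t)\|+C\|h(t)\|\le C[X].
\]
Let $F(x,y)=h(x)w_1(y)-j(x)u_x(y)$. By \eqref{w}, $|W-F|\le C[X]\,|Y^*(y)|$. So
$\iint|F(x,x)|\le C\delta[X]$, and Lemma \ref{L:int}(c) yields
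\[
\iiint e^{-c|x-y|}|W|\le\iiint e^{-c|x-y|}|F|+C\delta[X]\le C\delta[X].
\]
Now apply Lemma \ref{L:el}(b) to \eqref{eqq}. By Proposition \ref{P:source},
\eqref{maj} and \eqref{trans},
\[
N^*_\mu(q)\le C[X]+C\iint(|h|+|j|)\Pi_2+C\iint|q|\,\Pi_1
\le C(1+\Lambda)[X]+C\delta N_\mu^*(q).
\]
For small $\delta$ this gives $N^*_\mu(q)\le C(1+\Lambda)[X]$. For $X=X^*$ the
inequality reads $\Lambda\le C(1+\Lambda)\delta$. Hence $\Lambda\le C\delta$, and
the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BV}]
By \eqref{ode}, $p$ is the sum of $p(L)\exp(-\int_x^L\mu)$, which has constant sign,
and of a function of norm at most $\|r\|/c$. Hence
$\|p\|\le|\int_0^Lp\,|+2\|r\|/c$. The boundary conditions and \eqref{ux} give
$|\int_0^Lp\,|=|v(L)-v(0)-\int_0^Lmu_x|\le C\delta$. Since
$\|w_2\|\le\Lambda\le C\delta$, we obtain
\[
\|U_x(s)\|\le C\delta+C\|Y^*(s)\|\qquad(s\le T).
\]
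By \eqref{Ut}, every interval $[t-1,t]\subset[0,T]$ contains a time $s$ with
$\|Y^*(s)\|\le C\delta$. Lemma \ref{L:short}(a) then gives $\|U_x(t)\|\le C\delta$
on $[1,T]$. On $[0,1]$ the same lemma gives this bound without assuming
\eqref{boot}. If $C\delta<1$, continuity shows that \eqref{boot} never fails.
\end{proof}

From now on, all the previous estimates are available for every $T$.

\section{Stability estimates}\label{S5}

\subsection{Dependence on the initial and boundary data}

Let $Z$ be a smooth solution of $\cL Z=0$ for $t\ge s$. Lemma \ref{L:split} and
Proposition \ref{P:lin} give
\begin{equation}\label{stab}
\|Z(t)\|\le C\|Z(s)\|+C\int_s^t\big(1+(t-\tau)^{-1/2}\big)|Z|_\partial(\tau)\,d\tau .
\end{equation}
If $D$ and $\tilde D$ are regular and of size $\delta$, so is
$\theta D+(1-\theta)\tilde D$ for $\theta\in[0,1]$. The derivative of the
corresponding solution with respect to $\theta$ solves the linearized equation with
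datum $D-\tilde D$. Integrating \eqref{stab} in $\theta$ and undoing the rescaling,
we obtain \eqref{main:stab} for regular data.

\subsection{Dependence on time}

By \eqref{Ut} and Proposition \ref{P:lin},
\begin{equation}\label{time}
\|U_t(t)\|\le C\delta(1+t^{-1/2})+CI_0|U_t|_\partial(t).
\end{equation}
We have $\int_s^tI_0|U_t|_\partial\le4\delta\sqrt{t-s}$. Splitting the integral at
$\tau=t-1$, we also have $I_0|U_t|_\partial\le C(\delta+\ee\,\mathrm{Lip}\,b)$.
Integration of \eqref{time} and rescaling give \eqref{main:time} and
\eqref{main:time2} for regular data.

\subsection{Proof of Theorem \ref{T1}}\label{S5.3}

Let $D$ be any datum of size $\delta$. Extend $b$ by $b(0^+)$ to negative times and
delay it by $1/n$; replace $\bar U$ by $b_0(0^+)$ for $x<1/n$ and by $b_l(0^+)$ for
$x>l-1/n$; then mollify at a smaller scale. This produces regular data $D_n$ of size
$5\delta$ which converge to $D$ boundedly and almost everywhere. It does not
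increase $\mathrm{Lip}\,b$.

The boundary data converge in $L^3_{loc}$. By \eqref{main:stab} and H\"older's
inequality, the corresponding solutions $U_n$ of \eqref{rescaled} converge in
$C([0,T];L^1)$ for every $T$. By (P2) and interior regularity, the limit is a smooth
solution in the interior. By \eqref{time}, $\iint|U_{n,xx}|$ is bounded uniformly in
$n$, and hence so is $\int_0^T\|U_{n,x}\|_{L^\infty}dt$. The maps
$x\mapsto U_n(\cdot,x)\in L^1(0,T)$ are therefore uniformly Lipschitz, and the limit
attains the boundary data. Estimates \eqref{main:bv}--\eqref{main:time2} pass to the
limit.

Finally, let $Z=U-V$ be the difference of two solutions with the same datum. Both
satisfy \eqref{grad}, by (P2), and
\[
|Z_t+(A(U)Z)_x-Z_{xx}|\le C(|U_x|+|V_x|)|Z|\le C\varpi|Z|/\rho .
\]
Formula \eqref{duh} holds with $s=0$, $H=0$ and no boundary term. To see this, test
the equation with a smooth solution of the backward heat equation vanishing at
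$x=0,L$, cut off at distance $\eta$ from the boundary. The cutoff contributes
$O(\eta^{-1})\iint_{\{\rho<\eta\}}|Z|$, which tends to $0$. The proof of Lemma
\ref{L:duh} now gives $Z=0$ on $[0,5]$, and by iteration for all times. \qed

\section{The vanishing viscosity limit}\label{S6}

\subsection{The derivative with respect to the viscosity}\label{S6.1}

In this subsection we fix a regular datum $D$ of small size and a time $\bar t$.
Constants may also depend on $D$, $l$ and $\bar t$.

\begin{pro}\label{P:rate}
If $\ee\le\min\{1,l\}$ and $t\le\bar t$, then
$\|\partial_\ee U^\ee(t)\|_{L^1(0,l)}\le C\ee^{-4/5}$.
\end{pro}
\begin{proof}
Put $T=t/\ee$, so that $L\ge1$ and $T\le CL\le C/\ee$. The function
$Z(\tau,x)=\ee(\partial_\ee U^\ee)(\ee\tau,\ee x)$ solves $\cL Z=U_{xx}$ with zero
data, and the norm to be estimated equals $\|Z(T)\|$.

\smallskip\noindent\emph{Step 1: bounds for regular data.}
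Subtract from $u_t$ its two boundary values, multiplied by fixed cutoffs supported
within distance $1$ of the respective endpoints. Since $\|u_t(0)\|$ and
$\int_0^T(|u_t|_\partial+|u_{tt}|_\partial)$ are bounded, Lemma \ref{L:el}(b) gives
$N^*_\lambda(u_t)\le C$. By \eqref{w} and Lemma \ref{L:el}(c),
$\int_0^T(\cK u_t+\cK r)\,dt\le C$ for every $x$. As $TLe^{-cL}\le C$, it follows
that
\begin{equation}\label{r1}
\Pi_1(t,L)\le C,\qquad \int_0^T\Pi_1(t,L)\,dt\le C,\qquad \iint\Pi_1\Pi_2\le C .
\end{equation}
In the last bound, the term
$\iint\cK u_t\,\cK r\le C\iiint e^{-c|x-y|/2}|u_t(x)r(y)|$ is controlled by
\eqref{w} and Lemma \ref{L:int}(a).

For the perturbation $U_x$ we have $h=u_x$, $j=u_t$, $q=p$ and $W(x,x)=0$, and
\eqref{eqq} becomes $\cL_\mu p=\Sigma:=m_xu_t-m_tu_x$. Proposition \ref{P:source},
Lemma \ref{L:int}(c), \eqref{trans} and \eqref{r1} bound $\iint|\Sigma|$. The flux
of $p$ is $r$, and $|r|_\partial\le C|U_t|_\partial$. Using also Lemma
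\ref{L:int}(b), we conclude that
\begin{equation}\label{r2}
N_\mu(p)+\iint\big(|\Sigma|+|u_xp|+|u_xu_{xt}-u_{xx}u_t|\big)\le C .
\end{equation}

\smallskip\noindent\emph{Step 2: duality.}
Let $\Phi=(\varphi,\psi)$ solve the adjoint system
\begin{equation}\label{adj}
\varphi_t+\varphi_{xx}+\lambda\varphi_x+g\psi_x+\kappa v_x\psi=0,\qquad
\psi_t+\psi_{xx}+\mu\psi_x-\kappa u_x\psi=0,
\end{equation}
with zero boundary values, $\Phi(T)\in C_c^\infty(]0,L[)$ and $|\Phi(T)|\le1$. For
every smooth $\tilde Z$,
\[
\frac d{dt}\int\Phi\cdot\tilde Z=\int\Phi\cdot\cL\tilde Z
-\big[\Phi_x\cdot\tilde Z\big]_{x=0}^{x=L}.
\]
Let $\tilde Z$ solve $\cL\tilde Z=0$ on $[s,T]$, with arbitrary smooth, compactly
supported initial or boundary data. Then \eqref{stab} shows that
\begin{equation}\label{r3}
|\Phi|\le C,\qquad |\Phi_x|_\partial(t)\le C\big(1+(T-t)^{-1/2}\big).
\end{equation}
Taking instead $\tilde Z=Z$, we get
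\begin{equation}\label{r4}
\int\Phi(T)\cdot Z(T)=-\iint\Phi_x\cdot U_x=-\iint\psi_xp-\iint\omega u_x,
\qquad\omega:=\varphi_x+m\psi_x .
\end{equation}

\smallskip\noindent\emph{Step 3: the second family.}
Apply \eqref{kato} to $p$ with $\Psi=\sup\psi^2-\psi^2$. We have $\Psi_x=0$ at
$x=0,L$, and $\Psi_t+\mu\Psi_x+\Psi_{xx}=-2\psi_x^2-2\kappa u_x\psi^2$. By
\eqref{r2}, $\iint\psi_x^2|p|\le C$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{r5}
\iint|\psi_xp|\le C\sqrt T\le C\ee^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 4: the first family, where $u_x$ is small.}
The function $\chi=\varphi+m\psi$ is bounded and vanishes at $x=0,L$. From
\eqref{m} and \eqref{adj},
\begin{equation}\label{chi}
\chi_x=\omega+m_x\psi,\qquad \chi_t+\omega_x+\lambda\omega=(m_t-\kappa p)\psi .
\end{equation}
Multiplying the second equation by $\chi$ and using the first, we find
\[
\iint\omega^2=\frac12\Big[\int\chi^2\Big]_0^T
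-\iint\Big(\omega m_x\psi+\tfrac12\lambda'u_x\chi^2
+\chi\psi(\lambda m_x+m_t-\kappa p)\Big).
\]
Recall that $m_x$ is bounded. By \eqref{dm} and \eqref{time},
$\iint(|m_x|+|m_t|)\le C(1+T)$. Hence $\iint\omega^2\le C(L+T)\le C/\ee$.

For a parameter $\theta\in\,]0,1]$, define
\[
\nu(\xi)=\frac{\xi}{\xi^2+\theta^2},\qquad \gamma(t,x)=\int_0^xu_x\,\nu(u_x)\,dy .
\]
Then $|u_x(1-\gamma_x)|=\theta^2|\nu(u_x)|\le\min\{|u_x|,\theta\}$, and therefore
\begin{equation}\label{r6}
\iint|\omega u_x(1-\gamma_x)|
\le\Big(\iint\omega^2\Big)^{1/2}\Big(\theta\iint|u_x|\Big)^{1/2}
\le C\sqrt\theta/\ee .
\end{equation}

\smallskip\noindent\emph{Step 5: the first family, where $u_x$ is large.}
Since $|\nu|\le\theta^{-1}$, we have $|\gamma|\le C\theta^{-1}$. The function
$R=\gamma_t-\nu(u_x)u_t$ satisfies
\[
R_x=\nu'(u_x)(u_xu_{xt}-u_{xx}u_t),\qquad
|R(t,0)|\le\theta^{-1}|U_t|_\partial,\qquad
u_x\gamma_t-u_t\gamma_x=u_xR .
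\]
By \eqref{r2} and $|\nu'|\le\theta^{-2}$, we get
$\int_0^T\|R\|_{L^\infty}dt\le C\theta^{-2}$. Next, \eqref{ode} and \eqref{chi} give
\[
(\omega u_x)_x=u_t\chi_x-u_x\chi_t-\psi(\Sigma+\kappa pu_x).
\]
We multiply by $\gamma$ and integrate by parts in both variables:
\[
\iint\omega u_x\gamma_x=\int_0^T(\gamma\omega u_x)(t,L)\,dt
+\Big[\int\gamma u_x\chi\Big]_0^T-\iint\chi u_xR
+\iint\gamma\psi(\Sigma+\kappa pu_x).
\]
The first term is $O(\theta^{-1})$ by \eqref{maj}, \eqref{r1} and \eqref{r3}. The
second is $O(\theta^{-1})$ and the third is $O(\theta^{-2})$, by \eqref{ux}. The
fourth is $O(\theta^{-1})$ by \eqref{r2}.

Inserting this, \eqref{r5} and \eqref{r6} in \eqref{r4}, and taking the supremum
over $\Phi(T)$, we obtain
\[
\|Z(T)\|\le C\big(\ee^{-1/2}+\sqrt\theta/\ee+\theta^{-2}\big).
\]
The choice $\theta=\ee^{2/5}$ ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

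The function $\ee^{-4/5}$ is integrable at $0$. So for regular data $U^\ee$ converges
in $C([0,\bar t\,];L^1)$, with error $O(\ee^{1/5})$. For a general datum $D$, let
$D_n=(\bar U_n,b_n)$ be as in Section \ref{S5.3}. By \eqref{main:stab}, for
$t\le\bar t$,
\begin{equation}\label{approx}
\|U^\ee[D](t)-U^\ee[D_n](t)\|_{L^1}\le
C\big(\|\bar U-\bar U_n\|_{L^1}+\|b-b_n\|_{L^1(0,\bar t)}
+\delta\sqrt{\ee\bar t}\,\big).
\end{equation}
Hence $U^\ee[D]$ is also a Cauchy family. Letting $\ee\to0$ in
\eqref{main:bv}--\eqref{main:time} gives the $BV$ bound and \eqref{main:lip}.

Let $D$ have size $\delta_0/C_0$. The datum $D^\ee_s=(U^\ee[D](s),b(s+\cdot))$ has
size $\delta_0$, and $U^\ee[D](t+s)=U^\ee[D_s^\ee](t)$ by uniqueness. By
\eqref{main:stab},
\[
\|U^\ee[D](t+s)-U^\ee[S_sD](t)\|_{L^1}\le C_0\|U^\ee[D](s)-U^0[D](s)\|_{L^1}\to0 .
\]
Thus $S_{t+s}D=S_tS_sD$. It follows that $S$ is a semigroup on the invariant set
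$\{S_sD:\ s\ge0,\ D\text{ of size }\delta_0/C_0\}$. \qed

\subsection{The boundary conditions in the limit}

\begin{pro}\label{P:layer}
Let $U^0=U^0[D]$. For almost every $t$ there is a solution of $V''=A(V)V'$ on
$[0,\infty[$ with $V(0)=b_0(t)$ and $V(+\infty)=U^0(t,0^+)$, and a solution on
$]-\infty,0]$ with $V(0)=b_l(t)$ and $V(-\infty)=U^0(t,l^-)$.
\end{pro}
\begin{proof}
We treat $x=0$; the argument at $x=l$ is the same. Let $\ee_n\to0$ and
$U_n=U^{\ee_n}[D_n]$. By \eqref{approx}, $U_n(t)\to U^0(t)$ in $L^1$. Put
$e_n(t,y)=\int_0^y|\partial_tU_n|\,dx$. From \eqref{Ut}, Proposition \ref{P:lin} and
Lemma \ref{L:el}(c), after rescaling, $\int_0^\infty e_n(t,y)\,dt\le C(y+\ee_n)$. By
Fatou's lemma, $\lim_{y\to0}\liminf_ne_n(t,y)=0$ for almost every $t$.

Fix such a $t>0$ at which also $b_n(t)\to b(t)$. Along a subsequence there are
$y_n\to0$ with
\[
R_n:=y_n/\ee_n\to\infty,\qquad e_n(t,y_n)\to0,\qquad
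\|U_n(t)-U^0(t)\|_{L^1}=o(y_n).
\]
The functions $V_n(x)=U_n(t,\ee_nx)$ satisfy
$\|V_n''-A(V_n)V_n'\|_{L^1(0,R_n)}\to0$ and have bounded total variation. A
subsequence therefore converges in $C^1_{loc}([0,\infty[)$ to a solution $V$ with
$V(0)=b_0(t)$. The derivation of \eqref{maj}, carried out on $[0,R_n]$, gives
$\int_x^{R_n/2}|V_n'|\le Ce^{-cx}+o(1)$. By the last condition on $y_n$, there are
$x_n\in[R_n/4,R_n/2]$ with $V_n(x_n)\to U^0(t,0^+)$. Hence
$|V(x)-U^0(t,0^+)|\le Ce^{-cx}$.
\end{proof}

\end{document}
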